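\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\pf}{\noindent{\bf Proof:}\ }

\begin{document}

\title{\bf An elementary determination of the spectral gap in the Kac model
with conservation of momentum and energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Kac model, $N$ particles with velocities in $\R^3$ undergo random pair
collisions that preserve momentum and energy. Carlen, Geronimo and Loss found the
exact spectral gap of this process. Their proof uses Koornwinder's integral formula,
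the Nevai--Erd\'elyi--Magnus inequality for Jacobi polynomials, and the evaluation of
more than ten thousand individual eigenvalues.

We give a short, self-contained proof that needs none of these and can be checked by
hand. We keep their induction on $N$, and obtain the eigenvalue bounds it requires
from a maximum principle and the decrease of the energy of an oscillator. The proof
works under a weaker hypothesis, and yields both of their theorems at once.
\end{abstract}

\section{The Kac walk and its spectral gap}\label{walk}

The velocities of $N\ge2$ particles with unit energy and no net momentum form a point
of the sphere
\[
X_N=\Big\{\vec v=(v_1,\dots,v_N)\in(\R^3)^N\ :\ \sum_j|v_j|^2=1,\ \ \sum_j v_j=0\Big\}.
\]
We equip $X_N$ with its uniform probability measure, and write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of the real
space $L^2(X_N)$. For $i<j$ and $\sigma\in S^2$, the collision $R_{i,j,\sigma}$
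replaces $v_i$ and $v_j$ by
\[
\frac{v_i+v_j}{2}+\frac{|v_i-v_j|}{2}\,\sigma\qquad\text{and}\qquad
\frac{v_i+v_j}{2}-\frac{|v_i-v_j|}{2}\,\sigma ,
\]
and leaves the other velocities alone. Fix a function $b\ge0$ on $[-1,1]$ with
$\frac12\int_{-1}^1b(t)\,\dd t=1$, and let $\dd\sigma$ be the uniform probability measure
on $S^2$. The {\it Kac walk} has the transition operator
\[
Q=\binom N2^{-1}\sum_{i<j}Q_{ij},\qquad
Q_{ij}\phi(\vec v)=\int_{S^2}\phi(R_{i,j,\sigma}\vec v)\,
b\Big(\sigma\cdot\frac{v_i-v_j}{|v_i-v_j|}\Big)\dd\sigma ,
\]
and its {\it spectral gap} is
\[
\Delta_N=\inf\big\{N\langle\phi,(I-Q)\phi\rangle\ :\ \|\phi\|=1,\ \langle\phi,1\rangle=0\big\}.
\]
By the {\it gap eigenspace} we mean the eigenspace of $N(I-Q)$ for the eigenvalue
$\Delta_N$.

Kac \cite{K} conjectured that the gap stays bounded away from zero as $N$ grows. For
his model with scalar velocities, this was shown by Janvresse \cite{J}, and the gap was
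computed by Carlen, Carvalho and Loss \cite{CCL1,CCL2} and by Maslen \cite{M}. For the
walk above, the conjecture was proved in \cite{CCL2}. Carlen, Geronimo and Loss
\cite{CGL} then expressed $\Delta_N$ through the moments
\[
B_k=\frac12\int_{-1}^1t^k\,b(t)\,\dd t,\qquad k=1,2 .
\]
Their main result, \cite[Theorem 1.1]{CGL}, is the following.

\begin{thm}\label{main}
If $B_2>B_1$ and $\Delta_2\ge\frac{20}{9}(1-B_2)$, then
$\Delta_N=(1-B_2)N/(N-1)$ for every $N\ge3$. The gap eigenspace has as a basis the
three components of
\[
J(\vec v)=\sum_{j=1}^N|v_j|^2v_j .
\]
\end{thm}

We prove it in a stronger form, whose hypothesis is just the desired lower bound at
$N=2$.

\begin{thm}\label{strong}
Let $m=\min\{1-B_1,\,1-B_2\}$, and assume that $\Delta_2\ge2m$. Then
\begin{equation}\label{gap}
\Delta_N=m\,\frac{N}{N-1}\qquad\text{for every } N\ge3 .
\end{equation}
If $N\ge4$, or if $N=3$ and $\Delta_2>2m$, the gap eigenspace is spanned by the
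components of $J$ when $B_2>B_1$, by the functions $|v_i|^2-|v_j|^2$ and the components
of the $v_i-v_j$ when $B_2<B_1$, and by all of these when $B_2=B_1$.
\end{thm}

Note that $m>0$, since $b/2$ is a probability density. The hypotheses of
Theorem~\ref{main} give $m=1-B_2$ and $\Delta_2>2m$. The components of $J$ are linearly
independent, since $J=e/\sqrt6$ at $\vec v=(2e,-e,-e,0,\dots,0)/\sqrt6$ for every unit
vector $e$. Thus Theorem~\ref{strong} implies Theorem~\ref{main}. It also implies
\cite[Theorem 1.2]{CGL}, which gives the same conclusions for $N\ge7$ when
$\Delta_2=2(1-B_1)$.

We know of no earlier proof of Theorem~\ref{main} besides the original one. Caputo
\cite{C} found an elementary reduction to three or four particles which is sharp for
scalar velocities, but, as he points out, not for the present model. The recent
reduction to low degree polynomials by Caputo, Quattropani and Sau \cite{CQS} concerns
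models in which a scalar quantity is exchanged.

The frame of our proof is taken from \cite{CCL2} and \cite{CGL}. As in \cite{CCL2}, we
pass from $N-1$ to $N$ particles with the help of an average of projections $P$, whose
spectrum is given by the eigenvalues $\kappa_{n,\ell}$ of a correlation operator $K$.
As in \cite{CGL}, we treat separately a finite dimensional invariant subspace of $Q$
that contains the top eigenfunctions of $P$. Lemmas~\ref{induct}, \ref{specP} and
\ref{low} are versions of results in those papers, and we give short proofs of them.

The difficulty lies in showing that $\kappa_{n,\ell}\le(N-1)^{-2}$ with only a few
exceptions. In \cite[Section 8]{CGL}, Koornwinder's formula (reproved and extended in
\cite{CGL2}) and the inequality of Nevai, Erd\'elyi and Magnus \cite{NEM} reduce the
required bounds to a finite computation for each $N\le11$. For $N=3$ alone, more than
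ten thousand eigenvalues remain to be evaluated.

Our observation is that the pairs $(n,\ell)$ fall into two regions, each of which is
easy. When $\ell$ is large compared with $n$, a three term recurrence shows that
$|\kappa_{n,\ell}|$ cannot exceed both $|\kappa_{n,\ell-1}|$ and $|\kappa_{n-1,\ell}|$.
Where this maximum principle fails, the differential equation behind $\kappa_{n,\ell}$ is
oscillatory, and its energy gives the bound. What is left is a $4\times5$ table for
$N=3$ and a few explicit eigenvalues for $N\ge4$. The tools are classical. In the
language of Jacobi polynomials they are a contiguous relation, Sonin's argument
\cite[Section 7.31]{S} and Bateman's integral \cite{A}; another contiguous relation was
used by Ferreira \cite{F} to compute the $\kappa_{n,\ell}$ for $N=3$. We derive each
tool in a few lines, and assume only the basic theory of spherical harmonics. The
improvement from $20/9$ to $2$ comes from one further computation, Lemma~\ref{six}.

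\section{A single collision, and the gap for $N=2$}\label{two}

A collision of particles $i$ and $j$ changes only the direction of $w=v_i-v_j$. On
$X_N$, this direction is uniformly distributed, and is independent of $|w|$, $v_i+v_j$
and the other velocities. For the given pair, let $\Pi_k$ be the orthogonal projection
onto the functions that are spherical harmonics of degree $k$ in $w/|w|$. The
Funk--Hecke formula says that every spherical harmonic $\cY$ of degree $k$ satisfies
$\int_{S^2}\cY(\sigma)b(\sigma\cdot e)\,\dd\sigma=\lambda_k\cY(e)$, where $\lambda_k$ is
the integral of the $k$th Legendre polynomial against $b(t)\,\dd t/2$. With
$\epsilon_k=1-\lambda_k\in[0,2]$, we therefore have
\begin{equation}\label{hij}
h_{ij}:=I-Q_{ij}=\sum_{k\ge1}\epsilon_k\Pi_k,\qquad
\epsilon_1=1-B_1,\qquad \epsilon_2=\tfrac32(1-B_2).
\end{equation}
In particular, $\Delta_2=2\inf_{k\ge1}\epsilon_k$. We shall work with the bounded self
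adjoint operator
\[
H=\sum_{i<j}h_{ij}=\frac{N-1}{2}\,N(I-Q).
\]
Its gap is $(N-1)\Delta_N/2$, and \eqref{gap} says that this gap equals $Nm/2$.

\section{The operator $P$, and the induction on $N$}\label{proj}

From now on $N\ge3$, and
\[
\delta=\frac1{N-1},\qquad a=\sqrt{1-\delta^2},\qquad q=3N-6,\qquad
\pi_j(\vec v)=\sqrt{1+\delta}\;v_j .
\]
Let $P_j$ be the conditional expectation given $v_j$, and let $P=\frac1N\sum_jP_j$. On
the space $\sum_jv_j=0$ we use the linear coordinates
\begin{equation}\label{xy}
x=\pi_1(\vec v),\qquad y=(v_2+\delta v_1,\dots,v_N+\delta v_1).
\end{equation}
Here $y$ ranges over the $(N-1)$--tuples with sum zero, a copy of $\R^q$, and
$|x|^2+|y|^2=\sum_j|v_j|^2$. Thus $X_N$ is the unit sphere of $\R^3\times\R^q$, and $P_1$
is the average over all rotations of $y$.

\begin{lm}\label{induct}
As quadratic forms, $H\ge\frac N2\Delta_{N-1}(I-P)$.
\end{lm}

\pf Let $H^{(k)}$ be the sum of the $h_{ij}$ with $i,j\ne k$. Given $x$, the point
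$y/|y|$ is uniformly distributed on $X_{N-1}$. Collisions commute with a common
translation or dilation of the velocities, so $H^{(1)}$ acts in the variable $y/|y|$ as
the operator $H$ for $N-1$ particles. Hence
$H^{(k)}\ge\frac{N-2}{2}\Delta_{N-1}(I-P_k)$ for $k=1$, and by symmetry for every $k$.
Now sum over $k$, using $\sum_kH^{(k)}=(N-2)H$. \qed

\section{The correlation operator $K$, and the spectrum of $P$}\label{corr}

The correlation operator acts on functions on the unit ball of $\R^3$ by
$(Kf)\circ\pi_1=P_1(f\circ\pi_2)$. To diagonalize it, define for integers $n,\ell\ge0$
\begin{equation}\label{Fdef}
F_{n,\ell}(r,t)=\sum_{k=0}^n(-1)^k\binom nk
\Bigg(\prod_{i=0}^{k-1}\frac{2n+2\ell+1-2i}{q+2i}\Bigg)r^{2n+\ell-2k}\,t^{2k},
\qquad \kappa_{n,\ell}=F_{n,\ell}(-\delta,a).
\end{equation}
The coefficients $c_k$ in this sum satisfy
$(k+1)(q+2k)c_{k+1}=-(n-k)(2n+2\ell+1-2k)c_k$, which says that $F=F_{n,\ell}$ solves
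\begin{equation}\label{pde}
F_{rr}+\frac2rF_r+F_{tt}+\frac{q-1}{t}F_t=\frac{\ell(\ell+1)}{r^2}F .
\end{equation}
We say that $f$ is {\it of type $(n,\ell)$} if
$f(x)=F_{n,\ell}\big(|x|,\sqrt{1-|x|^2}\big)\,\cY(x/|x|)$ for a spherical harmonic $\cY$
of degree $\ell$.

\begin{lm}\label{specP}
If $f$ is of type $(n,\ell)$, then $Kf=\kappa_{n,\ell}f$, and $P$ multiplies
\begin{equation}\label{Peig}
\sum_jf\circ\pi_j\quad\text{by}\quad\frac{1+(N-1)\kappa_{n,\ell}}{N},
\qquad\text{and}\qquad
f\circ\pi_i-f\circ\pi_j\quad\text{by}\quad\frac{1-\kappa_{n,\ell}}{N}.
\end{equation}
On the orthogonal complement of all these sums and differences, $P$ vanishes.
\end{lm}

\pf By \eqref{pde}, $\tilde f(x,y)=F_{n,\ell}(|x|,|y|)\cY(x/|x|)$ is a harmonic
polynomial on $\R^3\times\R^q$. It is homogeneous of degree $2n+\ell$, and equals
$f\circ\pi_1$ on $X_N$. Exchanging particles $1$ and $2$ is an orthogonal map, and so is
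any rotation of $y$. Therefore $P_1(f\circ\pi_2)$ is also the restriction of a
homogeneous harmonic polynomial $g$ of that degree, and we may write
\[
g-\kappa_{n,\ell}\tilde f=\sum_{k\ge0}g_k(x)|y|^{2k},\qquad\text{where}\qquad
\nabla^2g_k=-(2k+2)(2k+q)\,g_{k+1}.
\]
When $y=0$ and $|x|=1$ we have $\pi_2=-\delta x$, so that
$g(x,0)=f(-\delta x)=\kappa_{n,\ell}\cY(x)=\kappa_{n,\ell}\tilde f(x,0)$. By homogeneity
$g_0=0$, and then every $g_k$ vanishes. Thus $Kf=\kappa_{n,\ell}f$.

By symmetry, $P_k(f\circ\pi_j)=\kappa_{n,\ell}f\circ\pi_k$ whenever $k\ne j$, and this gives
\eqref{Peig}. Finally, $f$ is $|x|^\ell\cY(x/|x|)$ times a polynomial in $|x|^2$ of degree
exactly $n$, with leading coefficient $\sum_k|c_k|$. Such functions span all polynomials
in $x$, so a function orthogonal to every $f\circ\pi_j$ is annihilated by every $P_j$.
\qed

\medskip
For later use we write out \eqref{Fdef} for $n\le2$, using $a^2=N(N-2)\delta^2$:
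\begin{equation}\label{small}
\begin{gathered}
\kappa_{0,\ell}=(-\delta)^\ell,\qquad
\kappa_{1,\ell}=(-\delta)^{\ell+2}\Big[1-\frac{(2\ell+3)N}{3}\Big],\\
\kappa_{2,\ell}=(-\delta)^{\ell+4}
\Big[1-\frac{2(2\ell+5)N}{3}+\frac{(2\ell+5)(2\ell+3)N^2(N-2)}{3(3N-4)}\Big].
\end{gathered}
\end{equation}

\section{Bounds on the spectrum of $K$}\label{bounds}

The induction will require $P\le\delta$ away from a small subspace. Since
$1+\delta=N\delta$, the two eigenvalues in \eqref{Peig} equal $\delta$ when
$\kappa_{n,\ell}=\delta^2$ and $\kappa_{n,\ell}=-\delta$ respectively. These are the
thresholds in the next theorem.

\begin{thm}\label{Kbound}
If $n+\ell\ge2$, then $\kappa_{n,\ell}>-\delta$. If $n+\ell\ge3$ and $N\ge4$, then
$\kappa_{n,\ell}<\delta^2$. If $n+\ell\ge3$ and $N=3$, then $\kappa_{n,\ell}\le\delta^2$,
with the single exception $\kappa_{2,2}=13/40$.
\end{thm}

The proof follows two lemmas, one for each region. Call the pair $(n,\ell)$
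{\it reducible} if
\[
\ell\ge1\qquad\text{and}\qquad 2n<(N-2)(\ell+2).
\]
Terms with first index $-1$ are to be read as zero.

\begin{lm}\label{maxp}
For $\ell\ge1$,
\begin{equation}\label{rec}
\kappa_{n,\ell}=-(1+\rho)\,\delta\,\kappa_{n,\ell-1}-\rho\,\kappa_{n-1,\ell},
\qquad\text{where}\qquad\rho=\frac{2n}{2n+2\ell+3N-7}.
\end{equation}
If $(n,\ell)$ is reducible, then
$|\kappa_{n,\ell}|\le\max\{|\kappa_{n,\ell-1}|,|\kappa_{n-1,\ell}|\}$.
\end{lm}

\pf Put $L=2n+2\ell-1$. We claim that
\[
(L+q)F_{n,\ell}=(L+q+2n)\,rF_{n,\ell-1}-2n\,(r^2+t^2)F_{n-1,\ell}.
\]
The terms without $t$ agree. For $1\le k\le n$, after common factors are cancelled,
equality of the terms in $t^{2k}$ is the identity
\[
(L+q)(L+2)=(L+q+2k)(L+2-2k)+2k(q+2k-2).
\]
Evaluating at $(r,t)=(-\delta,a)$ gives \eqref{rec}.

The inequality $(1+\rho)\delta+\rho\le1$ is equivalent to $4n\le(N-2)(2\ell+3N-7)$.
Reducible pairs satisfy it: for $N\ge4$ because $3N-7\ge4$, and for $N=3$ because then
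$2n\le\ell+1$. \qed

\begin{lm}\label{osc}
Let $D=2n+\ell+2$ and $\Omega=D^2-(N-1)^2\ell(\ell+1)$. If $N=3$ and $\Omega\ge86$, or if
$N\ge4$ and $\Omega\ge61$, then $|\kappa_{n,\ell}|<\delta^2$.
\end{lm}

\pf Let $G$ be the polynomial in \eqref{Fdef} with $q$ replaced by $3$. By \eqref{pde},
$U=rtG$ satisfies $U_{rr}+U_{tt}=\ell(\ell+1)U/r^2$. Since $U$ is homogeneous of degree
$D$, the function $u(\theta)=U(\cos\theta,\sin\theta)$ solves
\[
u''+\omega u=0,\qquad u(0)=0,\quad u'(0)=1,\qquad\text{where}\qquad
\omega(\theta)=D^2-\frac{\ell(\ell+1)}{\cos^2\theta}.
\]
On $[0,\pi/2)$, the energy $(u')^2+\omega u^2$ starts at $1$ and has derivative
$\omega'u^2\le0$. Where $\cos\theta\ge\delta$ we have $\omega\ge\Omega$, and hence
$\Omega u^2\le1$. In terms of $G$, this reads
\begin{equation}\label{Gbound}
|G(\delta,t)|\le\frac{(\delta^2+t^2)^{D/2}}{\delta\,t\,\sqrt\Omega}
\qquad\text{for}\quad 0<t\le a .
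\end{equation}
For $N=3$ we have $q=3$, so $|\kappa_{n,\ell}|=|G(\delta,a)|\le4/\sqrt{3\Omega}<1/4$.

For $N\ge4$, put $\nu=(q-5)/2$ and $M_k=\int_0^1z^{2k+2}(1-z^2)^\nu\,\dd z$. The beta
integral gives $M_k/M_0=\prod_{i=0}^{k-1}(3+2i)/(q+2i)$, so that, term by term in
\eqref{Fdef},
\[
F_{n,\ell}(\delta,a)=\frac1{M_0}\int_0^1G(\delta,az)\,z^2(1-z^2)^\nu\,\dd z .
\]
Insert \eqref{Gbound} and substitute $\zeta^2=\delta^2+a^2z^2$, so that
$1-\zeta^2=a^2(1-z^2)$. As $D\ge\sqrt\Omega>7$,
\[
|\kappa_{n,\ell}|\le\frac{a^{2-q}}{M_0\,\delta\sqrt\Omega}
\int_\delta^1\zeta^{D+1}(1-\zeta^2)^\nu\,\dd\zeta
\le\frac{a^{2-q}}{\delta\sqrt\Omega}\,\frac{M_3}{M_0}.
\]
Now
\[
\frac{M_3}{M_0}=\frac{35(N-1)}{(N-2)(9-\delta^2)}\,\delta^3<6\,\delta^3
\qquad\text{and}\qquad
a^{2-q}=\Big(1+\frac1{N(N-2)}\Big)^{(3N-8)/2}\le e^{1/4}<1.3 .
\]
The first bound holds because the fraction is largest at $N=4$, and the second because
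$N(N-2)-2(3N-8)=(N-4)^2\ge0$. Thus $|\kappa_{n,\ell}|<7.8\,\delta^2/\sqrt\Omega<\delta^2$.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{Kbound}:} First let $N=3$. For $\ell=0$, the function
$u$ above is $\sin(D\theta)/D$, so $\kappa_{n,0}=4\sin(D\pi/3)/(\sqrt3D)$. This gives
the first column of the following table of the $\kappa_{n,\ell}$, and \eqref{rec} gives
the rest.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
 &\ell=0&\ell=1&\ell=2&\ell=3&\ell=4\\ \hline
n=0&1&-1/2&1/4&-1/8&1/16\\
n=1&-1/2&1/2&-3/8&1/4&-5/32\\
n=2&0&-1/4&13/40&-3/10&19/80\\
n=3&1/4&-1/20&-1/8&61/280&-107/448
\end{array}
\]
These values obey the theorem, and $|\kappa_{n,\ell}|<1/4$ in the last column. We show by
induction on $n+\ell$ that $|\kappa_{n,\ell}|<1/4$ for every pair outside the table. If
such a pair is reducible, then $\ell\ge2n-1$, which forces $\ell\ge5$. Its two
predecessors lie in the last column or outside the table, and Lemma~\ref{maxp} applies.
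If it is not reducible, then $0\le\ell\le2n-2$, which forces $n\ge4$. Since $\Omega$ is
concave in $\ell$, we get $\Omega\ge\min\{(2n+2)^2,\,24n-8\}\ge88$, and Lemma~\ref{osc}
applies.

Now let $N\ge4$. The last bracket in \eqref{small} is positive, because
$(N-2)/(3N-4)\ge1/4$. Hence $\kappa_{n,\ell}>0$ when $n+\ell=2$. We claim that
\begin{equation}\label{claim}
|\kappa_{n,\ell}|<\delta^2\qquad\text{for}\quad n+\ell\ge3,
\end{equation}
except that $\kappa_{2,1}=-29/243$ when $N=4$. This value also obeys the theorem.

Suppose that $(n,\ell)$ is not reducible. Either $\ell=0$ and $\Omega=(2n+2)^2\ge64$, or
else $\ell\ge1$ and $D\ge(N-1)(\ell+2)$, so that $\Omega\ge(N-1)^2(3\ell+4)\ge63$. In both
cases Lemma~\ref{osc} gives \eqref{claim}.

For reducible pairs we again use induction on $n+\ell$. At $n+\ell=3$, \eqref{small} gives
\[
|\kappa_{0,3}|=\delta^3,\qquad
|\kappa_{1,2}|=\frac{7N-3}{3}\,\delta^4,\qquad
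|\kappa_{2,1}|=\Big[1-\frac{14N}{3}+\frac{35N^2(N-2)}{3(3N-4)}\Big]\delta^5 .
\]
The first two are less than $\delta^2$. The bracket equals $29$ for $N=4$ and
$1888/33<4^3$ for $N=5$, and for $N\ge6$ it is less than $5N(N-2)<(N-1)^3$.
Lemma~\ref{maxp} now supplies the inductive step, except at the two successors of $(2,1)$
when $N=4$. Of these, $(3,1)$ is not reducible, and $\kappa_{2,2}=61/729<1/9$ by
\eqref{small}. \qed

\section{The spectrum of $H$ on the remaining polynomials}\label{rest}

It remains to study $H$ on the eigenfunctions of $P$ that Theorem~\ref{Kbound} does not
control. Put
\[
T=\sum_jv_j\otimes v_j,\qquad\Phi=\sum_j|v_j|^4,\qquad\Psi=\tr T^2 .
\]
Let $\cV$ be the span of $1$, $\Phi$, $\Psi$, the $|v_j|^2$, and the components of the
$v_j$, of $T$ and of $J$. It contains each $f\circ\pi_j$ when $f$ has type $(n,\ell)$ with
$n+\ell\le1$, and it contains $\sum_jf\circ\pi_j$ when $n+\ell=2$.

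\begin{lm}\label{low}
The space $\cV$ is invariant under $H$. On the functions in $\cV$ of mean zero, the least
eigenvalue of $H$ is $Nm/2$, and its eigenspace is spanned by the functions listed in
Theorem~\ref{strong}.
\end{lm}

\pf For a pair $i<j$, put $s=v_i+v_j$, $w=v_i-v_j$ and $W=w\otimes w-\frac13|w|^2I$. By
\eqref{hij}, $h_{ij}$ multiplies $w$ by $\epsilon_1$ and $W$ by $\epsilon_2$, and treats
$s$, $|w|$ and the other velocities as constants. As $s\cdot w=|v_i|^2-|v_j|^2$, we get
$h_{ij}v_i=\frac{\epsilon_1}2(v_i-v_j)$ and
$h_{ij}|v_i|^2=\frac{\epsilon_1}2(|v_i|^2-|v_j|^2)$, and likewise with $i$ and $j$
exchanged. Hence $H$ multiplies $v_i$ and $|v_i|^2-1/N$ by $\frac N2(1-B_1)$. These
functions have the same span as the differences in Theorem~\ref{strong}.

The pair contributes
\[
\tfrac12(s\otimes s+w\otimes w),\qquad
\tfrac14(|s|^2+|w|^2)s+\tfrac12(s\cdot w)w,\qquad
\tfrac18(|s|^2+|w|^2)^2+\tfrac12(s\cdot w)^2
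\]
to $T$, $J$ and $\Phi$ respectively. The collision changes neither $T-\frac12W$ nor
$\tr W^2=\frac23|w|^4$. Therefore
\[
h_{ij}T=\tfrac{\epsilon_2}2W,\qquad h_{ij}J=\tfrac{\epsilon_2}2Ws,\qquad
h_{ij}\Phi=\tfrac{\epsilon_2}2\,s\cdot Ws,\qquad
h_{ij}\Psi=\epsilon_2\big(\tr(TW)-\tfrac13|w|^4\big).
\]
On $X_N$, the sums over all pairs $i<j$ are
\begin{gather*}
\sum w\otimes w=NT,\qquad \sum(s\cdot w)w=\sum|w|^2s=NJ,\qquad
\sum(s\cdot w)^2=N\Phi-1,\\
\sum|s|^2|w|^2=N\Phi+1-2\Psi,\qquad \sum|w|^4=N\Phi+1+2\Psi .
\end{gather*}
It follows that $H$ multiplies $J$ by $\frac N2(1-B_2)$ and $T-\frac13I$ by
$\frac{3N}4(1-B_2)$, and that, up to additive constants,
\[
H\begin{pmatrix}\Phi\\ \Psi\end{pmatrix}
=\frac{1-B_2}{2}\begin{pmatrix}N&1\\-N&3N-2\end{pmatrix}
\begin{pmatrix}\Phi\\ \Psi\end{pmatrix}.
\]
The matrix has the eigenvalues $2N-1\pm\sqrt{N^2-3N+1}$, and both exceed $N$. \qed

\medskip
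For $N=3$ there is also the type $(2,2)$, which gives $P$ the eigenvalue $11/20$. This is
the source of the constant $20/9$ in Theorem~\ref{main}. For that theorem, the next lemma
is needed only to identify the eigenspace when $N=3$ and $\Delta_2=\frac{20}9(1-B_2)$.

\begin{lm}\label{six}
Let $N=3$ and $\Delta_2\ge2m$. The sums $\sum_jf\circ\pi_j$ with $f$ of type $(2,2)$ lie
in a finite dimensional invariant subspace $\cV'$ of $H$ on which every eigenvalue of $H$
exceeds $3m/2$.
\end{lm}

\pf In \eqref{xy} we may identify $y$ with $(v_2-v_3)/\sqrt2$. The exchange of particles
$2$ and $3$ is then $y\mapsto-y$, and the two cyclic permutations are
\[
C_\pm(x,y)=\big(-\tfrac12x+\tau y,\ -\tau x-\tfrac12y\big),\qquad\tau=\pm\tfrac{\sqrt3}2 .
\]
Let the $\Pi_k$ refer to the pair $(2,3)$, so that $\Pi_0=P_1$. Fix a traceless symmetric
$3\times3$ matrix $A$, and write $p=x\cdot y$, $A_{xy}=x\cdot Ay$, and so on. Let $\cU_A$
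be spanned by the products of one factor from $A_{xx},A_{xy},A_{yy}$ with two factors,
possibly equal, from $|x|^2,p,|y|^2$.

This space is preserved by permutations of the particles, and, by the product rule, by
$|y|^2\nabla_y^2$. On polynomials that are homogeneous of a given degree in $y$, the
$\Pi_k$ are the spectral projections of $|y|^2\nabla_y^2$. Hence $\cU_A$ is preserved by
the $\Pi_k$, by $h_{23}$, and so by $H$. Let $\cV'$ be spanned by the permutation
symmetric elements of all the $\cU_A$. It contains the required sums. Since $H$ commutes
with permutations, it suffices to show that $\langle\phi,H\phi\rangle>3m/2$ for each
symmetric $\phi\in\cU_A$ with $\|\phi\|=1$.

Apart from powers of $|y|^2$, each of our products has degree at most $4$ in $y$, and only
$p^2A_{yy}$ has degree $4$. As $\phi$ is even in $y$, we have
$\phi=\Pi_0\phi+\Pi_2\phi+\Pi_4\phi$. We bound the first and last terms.

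The mean of each product is a rotation invariant linear function of the traceless matrix
$A$, and so vanishes. Also, $\phi$ is even in $\vec v$, while functions of type $(1,1)$
are odd. By Lemma~\ref{specP}, Theorem~\ref{Kbound} and the table, only the types $(0,0)$
and $(1,1)$ give eigenvalues of $P$ above $11/20$. Since $\phi$ is symmetric,
\begin{equation}\label{pi0}
\|\Pi_0\phi\|^2=\langle\phi,P\phi\rangle\le\tfrac{11}{20}.
\end{equation}

Next, $\Pi_4$ annihilates every product except $p^2A_{yy}$, which it maps to
\[
g=p^2A_{yy}-\tfrac17|y|^2\big(|x|^2A_{yy}+4pA_{xy}\big)+\tfrac2{35}|y|^4A_{xx}.
\]
Indeed, $Z=|x|^2A_{yy}+4pA_{xy}$ satisfies $\nabla_y^2(p^2A_{yy})=2Z$ and
$\nabla_y^2(|y|^2Z)=14Z+8|y|^2A_{xx}$, while $\nabla_y^2|y|^4=20|y|^2$, so that
$\nabla_y^2g=0$. To find $\Pi_4(g\circ C_\pm)$, we need only the coefficient of
$p^2A_{yy}$ in $g\circ C_\pm$. It is obtained from $g$ by the substitutions
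\[
(A_{xx},A_{xy},A_{yy})\to\big(\tfrac34,-\tfrac\tau2,\tfrac14\big),\qquad
(|x|^2,p,|y|^2)\to\big(-\tau,-\tfrac12,\tau\big),
\]
and equals $\frac1{16}-\frac9{112}+\frac9{280}=\frac1{70}$. Thus the orthogonal projection
$S\psi=\frac13(\psi+\psi\circ C_++\psi\circ C_-)$ satisfies $\Pi_4Sg=\frac{12}{35}g$. Take
$\psi=\Pi_4\phi$, which is a multiple of $g$. Since $S\phi=\phi$,
\[
\|\psi\|^4=\langle\phi,S\psi\rangle^2\le\|S\psi\|^2=\langle\psi,\Pi_4S\psi\rangle
=\tfrac{12}{35}\|\psi\|^2 ,
\]
so $\|\Pi_4\phi\|^2\le\frac{12}{35}$. Finally, $\epsilon_2\ge\frac32m$ and
$\epsilon_4\ge\frac12\Delta_2\ge m$. Together with \eqref{pi0}, this yields
\[
\tfrac13\langle\phi,H\phi\rangle=\epsilon_2\|\Pi_2\phi\|^2+\epsilon_4\|\Pi_4\phi\|^2
\ge m\Big(\tfrac32-\tfrac32\|\Pi_0\phi\|^2-\tfrac12\|\Pi_4\phi\|^2\Big)
\ge\tfrac{141}{280}\,m>\tfrac12m ,
\]
as required. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{strong}:} Let $N\ge3$, and assume that
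\[
\Delta_{N-1}\ge m\,\frac{N-1}{N-2}=\frac{m}{1-\delta}.
\]
For $N=3$ this is the hypothesis of the theorem. Put $\cE=\cV+\cV'$ if $N=3$, and
$\cE=\cV$ if $N\ge4$. By Lemmas~\ref{low} and \ref{six}, $H$ preserves $\cE$, and hence
also $\cE^\perp$. On the functions in $\cE$ of mean zero, its least eigenvalue is $Nm/2$,
with the eigenspace described in the theorem.

By Lemma~\ref{specP} and Theorem~\ref{Kbound}, $\cE$ contains every eigenfunction of $P$
with eigenvalue greater than $\delta$, and for $N\ge4$ also those with eigenvalue equal to
$\delta$. The eigenfunctions of $P$ are complete. So each unit vector $\phi\in\cE^\perp$
has $\langle\phi,P\phi\rangle\le\delta$, with strict inequality if $N\ge4$, and
Lemma~\ref{induct} gives
\[
\langle\phi,H\phi\rangle\ \ge\ \frac N2\,\Delta_{N-1}\big(1-\langle\phi,P\phi\rangle\big)
\ \ge\ \frac{Nm}{2}.
\]
The gap of $H$ is therefore $Nm/2$. This is \eqref{gap}, and it completes the induction.
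If $N\ge4$, or if $N=3$ and $\Delta_2>2m$, the last inequality is strict, and so every gap
eigenfunction lies in $\cE$. \qed

\end{document}
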